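\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}
\title{Higher-Order Obstructions to Wild Concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every knot bounds a continuously embedded disk in $B^4$. We show that such disks are nevertheless subject to slice obstructions of arbitrarily high order. For each $n$, we construct an infinite rank group of $n$-solvable knots in which no nonzero element has two parallel copies that bound disjoint continuously embedded disks. We also prove a Casson--Gordon theorem for a single continuously embedded disk. As applications, we show that every Seifert matrix is realized by a knot whose Alexander module injects into that of every such disk, and that the $\beta$- and $\gamma$-invariants do not classify continuous weak cobordism, which solves a problem of Davis and Park.
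\end{abstract}

\maketitle

\section{Introduction}

The weakest form of link concordance is $I$-equivalence, which asks only that two links cobound disjoint continuously embedded annuli in $S^3\times[0,1]$. It is a very flexible relation. Coning removes all local knots, and Giffen's shift-spinning construction produces a wild annulus between any link and any winding number one satellite of it; see \cite[\S12]{Dav86} and \cite{Mel21}. Some invariants survive. Among them are Milnor's invariants \cite{Sta65,Cas75}, the $\eta$-function of Kojima and Yamasaki \cite{KY79}, and Cochran's $\beta$-invariants \cite{Coc85}, which Melikhov extended to wild links \cite{Mel21}. Recently Davis and Park added their $\gamma$-invariants to this list \cite{DP26}. They also proved that for a continuously embedded disk $D\subset B^4$ bounded by a knot $K$, the kernel of the map of Alexander modules $\cA(K)\to\cA(D)$ is isotropic for the Blanchfield form.

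All of these results come from nilpotent quotients or from the infinite cyclic cover. For locally flat disks one can go much further. There are the invariants of Casson and Gordon \cite{CG86}, and beyond them the obstructions of Cochran, Orr, and Teichner \cite{COT03}, which filter the topological concordance group $\cC$ by the subgroups $\cF_n$ of $n$-solvable knots. Each $\cF_n/\cF_{n.5}$ has infinite rank \cite{COT04,CT07,CHL09}. These theories rely on the compactness of the disk exterior, which gives finitely generated homology modules to which one applies duality. The complement of a wild disk has no such finiteness. For instance, Liem and Venema found a wild $2$-knot whose complement has $\pi_1\cong\Z$ and $\pi_2\neq0$ \cite{LV93}. The purpose of this article is to show that obstructions of every order persist nonetheless.

Since a single knot always bounds a continuous disk, we ask for two. Let $\cW\subset\cC$ be the set of classes of knots $K$ for which two $0$-framed parallel copies of $K$ bound disjoint continuously embedded disks in $B^4$. This condition is preserved by concordance, connected sum, and passage to $-K$, so $\cW$ is a subgroup.

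\begin{theorem}\label{thm:main}
For every $n\geq1$, the group $\cF_n$ contains a free abelian subgroup of infinite rank that meets $\cW$ trivially. It is generated by knots that all have the Seifert matrix of one ribbon knot.
\end{theorem}

Thus every term of the solvable filtration has infinite rank in $\cC/\cW$. Two parallel copies of any of these knots form a boundary link with a metabolic Seifert matrix. So algebraically slice boundary links need not be $I$-equivalent to the unlink, although their Milnor invariants and $\beta$-invariants all vanish. To our knowledge, no obstruction to $I$-equivalence of Casson--Gordon type or deeper was previously known.

Our second theorem concerns a single disk or annulus. Fix a prime power $q$, and let $M_N(K)$ be the $N$-fold cyclic cover of the zero surgery on $K$. By Milnor duality, an element $x\in\cA(K)$ determines a $\Z/q$-valued character on $M_N(K)$ for all multiples $N$ of some integer. We write $\sigma_N(K,x)$ for its Casson--Gordon signature; see Section~\ref{sec:CG}. In general $\sigma_N(K,x)$ grows linearly with $N$.

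\begin{theorem}\label{thm:CG}
Suppose that knots $K$ and $K'$ cobound a continuously embedded annulus in $S^3\times[0,1]$, and that $x\in\cA(K)$ and $x'\in\cA(K')$ have the same image in the Alexander module of its complement. Then, for each prime power $q$, the difference $\sigma_N(K,x)-\sigma_N(K',x')$ is bounded in $N$. In particular, if $K$ bounds a continuously embedded disk $D$ and $x\in\ker(\cA(K)\to\cA(D))$, then $\sigma_N(K,x)$ is bounded.
\end{theorem}

Davis and Park ask which submodules occur as $\ker(\cA(K)\to\cA(D))$ \cite[Question~8.5]{DP26}. The cone realizes the zero submodule. The next corollary shows that the Blanchfield form never guarantees any other, and it gives a wild version of the theorem of Casson and Gordon on twist knots.

\begin{corollary}\label{cor:kernel}
\begin{enumerate}
\item Every Seifert matrix is realized by a knot $K$ such that $\cA(K)\to\cA(D)$ is injective for every continuously embedded disk $D\subset B^4$ bounded by $K$.
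\item A twist knot $K$ bounds a continuously embedded disk $D$ for which $\cA(K)\to\cA(D)$ is not injective if and only if $K$ is the stevedore knot.
\end{enumerate}
\end{corollary}

They also ask whether the $\beta$- and $\gamma$-invariants classify $3$-component links up to continuous weak cobordism \cite[Problem~8.8]{DP26}, having shown that they do when the distinguished component has trivial Alexander polynomial. The answer is no.

\begin{corollary}\label{cor:weak}
There are infinitely many $3$-component links, with ribbon distinguished component and vanishing $\beta$- and $\gamma$-invariants, no two of which are continuously weakly cobordant.
\end{corollary}

We briefly describe the method. The homological control that survives in a wild complement is over its finite $p$-group covers, and the representations used in higher-order concordance theory are far from having $p$-group image. We therefore never extend them. Instead, we restrict a representation to a long segment of an infinite cyclic cover, place that segment in a very large $p$-group cover, and delete a compact set at each of its two ends. On what remains, the representation can be replaced by one with $p$-group image. The signature error depends on the wild disks in a way that we cannot estimate, but it does not depend on the length of the segment. For Theorem~\ref{thm:main} two more ideas are needed. The second disk lets us build a compact $3$-manifold that bounds lifts of a Seifert surface, and the pigeonhole principle takes the place of the higher-order Blanchfield forms.

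Comparing a linearly growing signature with a bounded one goes back to Casson and Gordon \cite{CG86}, and estimating twisted signatures by mod $p$ homology goes back to Gilmer \cite{Gil81}. Towers of $p$-group covers were used in concordance by Cha \cite{Cha10} and by Friedl and Powell \cite{FP12}. Our examples, and the use of Fox calculus to show that their infection curves survive, are modeled on those of Cochran and Teichner \cite{CT07} and Cochran and Kim \cite{CK08}.

\begin{remark}
We do not prove that $\cW$ is trivial, or that $\cW\subset\cF_n$. Nor do we transfer every known slice obstruction to wild disks; see Section~\ref{sec:questions}.
\end{remark}

\subsection*{Notation and conventions}
Knots and links in $S^3$ are smooth and oriented, and $-K$ is the reversed mirror image of $K$. Continuously embedded disks and annuli are proper. After adding a collar, we assume that they are products near the boundary. Their complements are smooth noncompact $4$-manifolds, and by Alexander duality the complement of a union of disks in $B^4$, or of one annulus in $S^3\times[0,1]$, has $H_2=0$ with any constant coefficients and has $H_1$ freely generated by meridians; compare \cite[Remark~4.3]{DP26}. Covers may be disconnected, and corners are smoothed without comment.

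Throughout, $q$ is a power of a prime $p$ and $\zeta=e^{2\pi i/q}$. For a knot $J$ with Levine--Tristram signature function $\sigma_J$, we set
\[
s_p(J)=\frac1p\sum_{\omega^p=1}\sigma_J(\omega).
\]
We write $T$ for the trefoil with $\sigma_T(-1)=2$. Since $\sigma_T$ is nonnegative and equals $2$ when $\pi/3<\arg\omega<5\pi/3$, we have $s_p(T)\geq1$ for every prime $p$.

\subsection*{Organization}
Section~\ref{sec:sign} establishes a signature estimate for noncompact $4$-manifolds. Section~\ref{sec:CG} proves Theorem~\ref{thm:CG} and its two corollaries. In Section~\ref{sec:cross} we construct the $3$-manifold mentioned above, and in Section~\ref{sec:main} we use it to prove Theorem~\ref{thm:main}. Section~\ref{sec:questions} lists some open problems.

\section{Signatures and noncompact $4$-manifolds}\label{sec:sign}

Let $Y$ be a closed oriented $3$-manifold and let $\chi\in H^1(Y;\Z/q)$. For some $r>0$, the union of $r$ copies of $(Y,\chi)$ bounds a compact oriented $4$-manifold $V$ over $\Z/q$. The Casson--Gordon signature is
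\[
\sigma(Y,\chi)=\tfrac1r(\sign_\chi V-\sign V),
\]
where $\sign_\chi$ is the signature with coefficients twisted by $\zeta^\chi$. It vanishes for $\chi=0$ and is unchanged when $\chi$ is replaced by $-\chi$. We use two known facts.

\begin{itemize}
\item[(S1)] \emph{The satellite formula} \cite{Lit84}. Let $Y'$ be obtained from $Y$ by replacing a tubular neighborhood of a curve $\eta$ with the exterior of a knot $J$, so that the longitude of $J$ is the meridian of $\eta$. Then $\sigma(Y',\chi)=\sigma(Y,\chi)+\sigma_J(\zeta^{\chi(\eta)})$. This fixes our sign conventions.
\item[(S2)] \emph{Cha's linear bound} \cite{Cha16}. If $Y$ has a triangulation with $\nu$ tetrahedra, then every Cheeger--Gromov invariant of $Y$ has absolute value at most $363090\,\nu$. For a homomorphism to a finite abelian group, the Cheeger--Gromov invariant is the average of $\sigma$ over the characters of that group. Hence if $k\mapsto\chi_k\in H^1(Y;\F_p)$ is a linear map on a finite $\F_p$-vector space, the average of $\sigma(Y,\chi_k)$ has absolute value at most $363090\,\nu$.
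\end{itemize}

The following is a weak form of Wall's nonadditivity theorem.

\begin{lemma}\label{lem:glue}
Let $A$, $B$, $B'$ be compact oriented $3$-manifolds with $\partial A=-\partial B=-\partial B'=S$, carrying $\Z/q$-covers that are identified over $S$. Then
\[
|\sigma(A\cup B)-\sigma(A\cup B')-\sigma(B\cup-B')|\leq2b_1(S).
\]
\end{lemma}

\begin{proof}
Glue $(A\cup B)\times[0,1]$ to $-(A\cup B')\times[0,1]$ along $A\times\{1\}$. The boundary of the resulting $4$-manifold consists of the three closed manifolds in the statement. By Mayer--Vietoris, its second homology modulo the image of the boundary is a subquotient of $H_1(S)$, with twisted or untwisted complex coefficients. So both of its signatures have absolute value at most $b_1(S)$.
\end{proof}

A \emph{closure} of a compact oriented $3$-manifold $A$ is a closed oriented $3$-manifold $Y$ containing $A$. A class $\theta\in H_2(A;\Z/q)$ has a Poincar\'e dual $\chi_\theta\in H^1(Y;\Z/q)$, whose cover is trivialized outside $A$. By Lemma~\ref{lem:glue}, a change of closure changes $\sigma(Y,\chi_\theta)$ by at most $2b_1(\partial A)$.

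The next proposition is our substitute for compactness.

\begin{proposition}\label{prop:estimate}
Let $W$ be an oriented smooth $4$-manifold, not necessarily compact, and let $A\subset\partial W$ be a compact $3$-dimensional submanifold. Suppose that $\theta\in H_2(A;\Z/q)$ maps to zero in $H_2(W;\Z/q)$. Then the character dual to $\theta$ on $\partial W$ extends over $W$, and for every closure $Y$ of $A$,
\[
|\sigma(Y,\chi_\theta)|\leq2\dim H_2(W;\F_p)+2b_1(\partial A).
\]
\end{proposition}

\begin{proof}
A $3$-chain bounded by $\theta$ is dual to a compactly supported class $\chi\in H^1(W;\Z/q)$, which is the required extension. Choose a compact $4$-dimensional submanifold $X\subset W$ containing a neighborhood of $A$ and of this chain. Then $\partial X$ is a closure of $A$, and $\chi$ restricts on it to $\chi_\theta$.

Let $\mathcal O=\Z[\zeta]$, viewed as a local system by means of $\chi$, and let $r$ be the rank of the intersection form on $H_2(X;\mathcal O)$. Intersection numbers in $W$ define a map from $H_2(W;\mathcal O)$ to the conjugate dual of $H_2(X;\mathcal O)$. Its image is a finitely generated torsion-free $\mathcal O$-module of rank at least $r$. Since $\mathcal O/(1-\zeta)=\F_p$, it follows that
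\[
r\leq\dim_{\F_p}H_2(W;\mathcal O)/(1-\zeta)H_2(W;\mathcal O)\leq\dim H_2(W;\F_p).
\]
The second inequality comes from the coefficient sequence $0\to\mathcal O\to\mathcal O\to\F_p\to0$. The same bound holds for the untwisted form. Hence $|\sigma(\partial X,\chi_\theta)|\leq2\dim H_2(W;\F_p)$, and we finish by changing the closure.
\end{proof}

We will apply this after taking covers and deleting compact sets. For a compact $4$-dimensional submanifold $Z\subset W$, write $\Fr Z$ for its frontier and $W\sm Z$ for the closure of its complement.

\begin{lemma}\label{lem:operations}
Let $W$ be as above.
\begin{enumerate}
\item If $\wh W\to W$ is a principal $P$-bundle with $P$ a finite $p$-group, then
\[
\dim H_2(\wh W;\F_p)\leq|P|\dim H_2(W;\F_p).
\]
If $H_2(W;\F_p)=0$, then $H_2(\wh W;\Z/q)=0$.
\item We have $\dim H_2(W\sm Z;\F_p)\leq\dim H_2(W;\F_p)+\dim H_2(\Fr Z;\F_p)$.
\item Let $\tau$ be a $2$-chain mod $q$ in $\partial W$ with $\partial\tau\subset Z$, and suppose that $[\tau]=0$ in $H_2(W,Z;\Z/q)$. Then the part of $\tau$ outside $Z$ can be completed, by a chain in $\Fr Z$, to a cycle $\theta$ that is null-homologous in $W\sm Z$.
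\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the modules $\F_p[P]$ and $(\Z/q)[P]$ have composition series all of whose factors are the trivial module $\F_p$. Part (2) follows from Mayer--Vietoris. For (3), choose a $3$-chain whose boundary differs from $\tau$ by a chain in $Z$, and let $\theta$ be the boundary of its part outside $Z$.
\end{proof}

\section{A Casson--Gordon theorem for continuous disks}\label{sec:CG}

Let $K$ be a knot with exterior $E$ and Seifert surface $\Sigma$. Let $E_\infty$ and $M_\infty$ be the infinite cyclic covers of $E$ and of the zero surgery, with deck transformation $t$. The lifts of $\Sigma$ lie at integer heights, and for an interval $I$ with integer endpoints we write $E_I$ and $M_I$ for the parts with heights in $I$.

Capping with a lift of the capped-off Seifert surface gives Milnor's duality isomorphism \cite{Mil68}
\[
H^1(M_\infty;\Z/q)\cong H_1(M_\infty;\Z/q)=\cA(K)/q\cA(K).
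\]
(The case of a prime power follows from that of a prime by the five lemma.) Let $\chi_x$ be the class corresponding to $x\in\cA(K)$. For $q=p$, the pairing $(x,y)\mapsto\chi_x(y)$ is a nonsingular alternating form on $\cA(K)/p\cA(K)$. The groups above are finite, so $t^d$ acts trivially on them for some $d>0$. When $d$ divides $N$, the class $\chi_x$ descends to a unique character on $M_N(K)$ that vanishes on the preimage of the meridian. We define $\sigma_N(K,x)=\sigma(M_N(K),\chi_x)$.

\begin{proof}[Proof of Theorem~\ref{thm:CG}]
Let $W$ be the complement of the annulus and $W_\infty$ its infinite cyclic cover. We regard the exteriors $E$ and $E'$ of $K$ and $K'$ as subsets of $\partial W$, and we choose $d$ to work for both knots. Below, $N$ is a large multiple of $d$, and $O(1)$ denotes a quantity bounded independently of $N$.

Since $\chi_x$ vanishes on the core of the surgery solid torus in $M_d(K)$, it is dual to a mod $q$ cycle disjoint from that solid torus. Lift this to a $t^d$-invariant locally finite cycle in $E_\infty$. Its part in $E_{[0,N]}$ has boundary $t^Nc-c$, where $c$ is a $1$-cycle at height $0$. With a suitable choice of sign, $c$ represents $x$ mod $q$. Do the same for $K'$, obtaining $c'$, and let $\tau_N$ be the difference of the two $2$-chains. Then
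\[
\partial\tau_N=t^N(c-c')-(c-c').
\]
By hypothesis, $c-c'$ bounds mod $q$ in $W_\infty$. So it bounds in some compact $4$-dimensional submanifold $Z$, which we take to be a neighborhood of both Seifert surfaces at height $0$. We emphasize that $Z$ does not depend on $N$.

For $N$ large, $Z$ and $t^NZ$ are disjoint. Choose $e$, depending on $N$, so large that
\[
Z\cup t^NZ\cup E_{[0,N]}\cup E'_{[0,N]}
\]
embeds in the $p^e$-fold cyclic cover $W_0$ of $W$. By Lemma~\ref{lem:operations}(1), $H_2(W_0;\Z/q)=0$. Since $\partial\tau_N$ bounds in $Z\cup t^NZ$, the chain $\tau_N$ is zero in $H_2(W_0,Z\cup t^NZ;\Z/q)$.

Let $W'=W_0\sm(Z\cup t^NZ)$. By Lemma~\ref{lem:operations}, $\dim H_2(W';\F_p)=O(1)$, and $\tau_N$ can be completed to a cycle $\theta_N$ that is null-homologous in $W'$. This cycle lies in a submanifold $A_N\subset\partial W'$ made of the segments $E_{[h,N-h]}$ and $E'_{[h,N-h]}$, for a fixed $h$, together with two end pieces containing $\Fr Z$ and $\Fr t^NZ$. The end pieces and their attaching maps do not depend on $N$. In particular $b_1(\partial A_N)=O(1)$.

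We form a closure $Y_N$ of $A_N$ in two steps. First attach $D^2\times[h,N-h]$ to each segment, turning it into the corresponding segment of the zero surgery. Then cap off the remaining boundary with fixed $3$-manifolds. Proposition~\ref{prop:estimate} gives $\sigma(Y_N,\chi_{\theta_N})=O(1)$.

Finally, $Y_N$ and $M_N(K)\sqcup-M_N(K')$ both contain the two long segments, and their characters agree there up to a sign on each segment. The complements of the segments, together with their covers and the identifications along the boundary, range over a finite set as $N$ varies. So Lemma~\ref{lem:glue} gives
\[
\sigma_N(K,x)-\sigma_N(K',x')=\sigma(Y_N,\chi_{\theta_N})+O(1)=O(1).
\]
For the last assertion, remove a small ball centered at a point of $D$ in the collar. This gives an annulus from $K$ to the unknot and does not change the fundamental group of the complement.
\end{proof}

For the applications we take $q=p$ and average. Put
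\[
\bar\sigma_N(K,x)=\frac1p\sum_{b=0}^{p-1}\sigma_N(K,bx).
\]
Suppose that $K$ is obtained from $K_0$ by infection with a knot $J$ along each component of an unlink $\eta_1,\dots,\eta_r$ disjoint from a Seifert surface. The two knots have the same Seifert matrix, and the usual degree one map identifies their Alexander modules and their characters $\chi_x$. By (S1),
\begin{equation}\label{eq:average}
\bar\sigma_N(K,x)=\bar\sigma_N(K_0,x)+s_p(J)\cdot\#\{(i,h)\mid 0\leq h<N,\ \chi_x(t^h\eta_i)\neq0\}.
\end{equation}
We also recall that $\cA(K)$ is torsion-free as an abelian group, and becomes finitely generated and free over $\Z[1/m]$ after inverting some integer $m$.

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
(1) Let $K_0$ realize the Seifert matrix, and choose the $\eta_i$ to span $\cA(K_0)\otimes\Q$ over $\Q$. By (S2) there is a constant $\kappa$ with $|\bar\sigma_N(K_0,x)|\leq\kappa N$ for all $p$, $x$, and $N$. Let $J$ be a connected sum of more than $\kappa$ copies of $T$, and let $K$ be the infected knot. Given $x\neq0$, choose $p$ so that $x$ is nonzero mod $p$ and the $\eta_i$ span $\cA(K)/p\cA(K)$. For each $h$, some $\chi_x(t^h\eta_i)$ is then nonzero. By \eqref{eq:average}, $\bar\sigma_N(K,x)\geq(s_p(J)-\kappa)N$ is unbounded. By Theorem~\ref{thm:CG}, $x$ survives in every $\cA(D)$.

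(2) A ribbon disk for the stevedore knot has nonzero kernel. Conversely, suppose that the kernel is nonzero for some $D$. It is isotropic by \cite[Theorem~7.2]{DP26}. Hence $K$ is algebraically slice with nontrivial Alexander polynomial, and the kernel rationally spans one of the two Lagrangians. Each Lagrangian is spanned by a push-off of a curve $J$ of self-linking zero on the genus one Seifert surface. This curve is a $(u,u+1)$ torus knot or its mirror image, and it is nontrivial unless $K$ is the stevedore knot; see \cite[\S5]{COT04}. Let $x$ be a nonzero multiple of its class that lies in the kernel.

View $J$ as the core of a band, with meridian $\eta$, and infect $K$ along $\eta$ by $-J$. The core of the band becomes the slice knot $J\#-J$. So the new knot has a slice disk whose Alexander module kills $x$. For almost all $p$, the classes $x$ and $\eta$ form a basis mod $p$. Since $x$ spans a $t$-invariant line, $\chi_x(t^h\eta)\neq0$ for all $h$. Applying Theorem~\ref{thm:CG} to both knots and using \eqref{eq:average}, we find that $s_p(J)=0$ for almost all $p$. Thus $\sigma_J$ has integral zero, which is false for a nontrivial torus knot.
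\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $R$ be the knot $9_{46}$, and let $\eta_1$ and $\eta_2$ be the meridians of the two bands of its standard Seifert surface. They generate the two summands of
\[
\cA(R)\cong\Z[t^{\pm1}]/(t-2)\oplus\Z[t^{\pm1}]/(2t-1).
\]
Let $K_m$ be obtained from $R$ by infection along $\eta_2$ with a connected sum of $m$ copies of $T$. Cutting the second band shows that $K_m$ is ribbon. Let $L_m=(K_m,\eta_1,U)$, where $U$ is a split unknot.

Since $U$ is split, $\gamma(L_m)$ and $\beta(K_m,U)$ vanish. The sequence $\beta(K_m,\eta_1)$ is determined by linking numbers of lifts of $\eta_1$ to the infinite cyclic cover \cite[Theorem~7.1]{Coc85}. These are unchanged by the infection, and they vanish for the slice link $(R,\eta_1)$.

Suppose that $L_m$ and $L_{m'}$ are continuously weakly cobordant. By definition, $K_m$ and $K_{m'}$ then cobound a continuous annulus, and the second components cobound a surface that lifts to the infinite cyclic cover of its complement. So $\eta_1\in\cA(K_m)$ and $t^k\eta_1\in\cA(K_{m'})$ have the same image, for some $k$. Take $p=5$. Then $\chi_{\eta_1}(t^h\eta_2)\neq0$ for all $h$, and $\sigma_N$ is unchanged by deck transformations. By \eqref{eq:average},
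\[
\bar\sigma_N(K_m,\eta_1)-\bar\sigma_N(K_{m'},t^k\eta_1)=(m-m')s_5(T)N.
\]
Theorem~\ref{thm:CG} forces $m=m'$.
\end{proof}

\section{A compact cross-section}\label{sec:cross}

In the proof of Theorem~\ref{thm:CG}, the hypothesis supplied curves that bound in the complement. For higher-order obstructions we must find such curves ourselves, in covers that have not yet been chosen. For a locally flat disk they can be found in a compact $3$-manifold bounded by the capped-off Seifert surface. For a wild disk the corresponding $3$-manifold runs out to the disk and is not compact. In this section we use the second disk to repair this.

Suppose that parallel copies $L_1$ and $L_2$ of $K$ bound disjoint continuous disks $D_1$ and $D_2$. Let $W=B^4\sm(D_1\cup D_2)$, and let $\wt W$ be its universal abelian cover, with deck group $\Z^2$. The exterior $E$ of a solid torus around $K$ containing $L_1\cup L_2$ lies in $\partial W$, and its meridian maps to $z=(1,1)$. So the preimage of $E$ in $\wt W$ is a disjoint union of copies of $E_\infty$, indexed by $\Z^2/\langle z\rangle$. We call these copies \emph{lines}. The element $z$ acts on each line as $t$. Fix a Seifert surface $\Sigma\subset E$.

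\begin{lemma}\label{lem:cross}
For all sufficiently large $s$, there is a compact oriented $3$-manifold $Q\subset\wt W$ with the following property. Its boundary contains $2s$ lifts of $\Sigma$, lying in $2s$ different lines, and the rest of its boundary consists of $s$ annuli and a closed surface with $b_1\leq s$.
\end{lemma}

\begin{proof}
Let $\Sigma_1$ and $\Sigma_2$ be disjoint parallel Seifert surfaces for $L_1$ and $L_2$, with $\Sigma_1\cap E=\Sigma$. For $i=1,2$, let $f_i\colon B^4\sm D_i\to\mathbb R/\Z$ be a smooth map inducing an isomorphism on $H_1$, with $0$ as a regular value, whose zero set meets $S^3$ in the interior of $\Sigma_i$.

Because $D_2$ is contractible, $f_1$ is null-homotopic on a neighborhood of $D_2$, and likewise with the indices reversed. So we may choose disjoint compact smooth neighborhoods $N_i$ of the $D_i$, meeting $S^3$ in thin tubes around the $L_i$, and arrange that $f_1=\frac12$ on $N_2$ and $f_2=\frac12$ on $N_1$. Let $X=B^4\sm(N_1\cup N_2)$ and $Y_1=\Fr N_1$. In general position,
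\[
C=X\cap f_1^{-1}(0)\cap f_2^{-1}(0)
\]
is a closed surface, since it misses $S^3$, $N_1$, and $N_2$.

Lift $f_1$ and $f_2$ to real-valued functions $\tilde f_1$ and $\tilde f_2$ on the preimage $\wt X$ of $X$, and let $\wt Y_1$ be the preimage of $Y_1$. Inside the compact set $\{0\leq\tilde f_1\leq s,\ 0\leq\tilde f_2\leq s\}\subset\wt X$, let $Q$ be the union of the two walls $\tilde f_1=0$ and $\tilde f_1=s$ with the part of $\wt Y_1$ between them. This is a compact $3$-manifold, oriented as part of the boundary of that set. The walls miss the preimage of $N_2$. The part of $\wt Y_1$ consists of $s$ pieces, one for each of the values $\tilde f_2=\frac12,\dots,s-\frac12$, and it is glued to the walls along their whole intersection with $\wt Y_1$.

The boundary of $Q$ therefore consists of $s$ lifts of $\Sigma_1\cap X$ in each wall, $s$ annuli in $\partial\wt Y_1$ joining these in pairs, and four lifts of $C$, at the points where $(\tilde f_1,\tilde f_2)$ is a corner of the square. The lifts of $\Sigma$ are the translates of one of them by $(0,j)$ and $(s,j)$, for $0\leq j<s$. These $2s$ elements are distinct modulo $z$. Since $C$ does not depend on $s$, it suffices to take $s\geq4b_1(C)$.
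\end{proof}

It is essential here that the lines are distinct. If $K$ were a local knot in one component, its meridian would be $(1,0)$, and the two walls would meet the same lines.

From now on homology has coefficients in $\F_p$. The \emph{rank} of a subspace of the first homology of an oriented surface means the rank of the intersection form restricted to that subspace.

\begin{lemma}\label{lem:half}
Let $\wh Q\to Q$ be a cover of degree $m$, let $\wh\Sigma$ be the preimage of the $2s$ lifts of $\Sigma$, and let $U=\ker(H_1(\wh\Sigma)\to H_1(\wh Q))$. For a subsurface $S\subset\wh\Sigma$, put
\[
U^\perp(S)=\{\gamma\in H_1(S)\mid\gamma\cdot k=0\text{ for all }k\in U\}.
\]
Then for any disjoint subsurfaces $S_1,\dots,S_r$, the ranks of the $U^\perp(S_i)$ have sum at most $4sm$.
\end{lemma}

\begin{proof}
The kernel $\Lambda$ of $H_1(\partial\wh Q)\to H_1(\wh Q)$ is a Lagrangian. Let $H$ be the image of $H_1(\wh\Sigma)$ in $H_1(\partial\wh Q)$. Then $H^\perp$ is the image of the homology of the complementary surface, so $\dim H^\perp\leq2sm$ by Lemma~\ref{lem:cross}. The image of $U$ is $\Lambda\cap H$, so each $U^\perp(S_i)$ maps into $(\Lambda\cap H)^\perp=\Lambda+H^\perp$. This space has an isotropic subspace of codimension at most $2sm$, and hence has rank at most $4sm$. The images of the $U^\perp(S_i)$ are mutually orthogonal, so the sum of their ranks is also at most $4sm$.
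\end{proof}

\section{Obstructions of arbitrarily high order}\label{sec:main}

\subsection{The knots}
Fix $n\geq1$ and let $g=2n+4$. Let $R$ be the connected sum of $n+2$ copies of $T\#-T$. It is a fibered ribbon knot whose fiber $\Sigma_R$ has genus $g$. The free group $F=\pi_1(\Sigma_R)$ is the commutator subgroup of the knot group. We write $F^{(j)}$ for its derived series. Given a prime $p$, we write $F_{(j)}$ for its mod $p$ derived series, so that $F_{(0)}=F$ and $F_{(j+1)}=[F_{(j)},F_{(j)}]F_{(j)}^p$.

For each prime $p\geq4g$, the group $F/F_{(n)}$ is finite. Choose finitely many elements of $F^{(n-1)}$ that represent every element of the image of $F^{(n-1)}$ in $F/F_{(n)}$. Realize them by curves in $S^3\sm\Sigma_R$. After crossing changes, these curves form an unlink in $S^3$. Let $K_p$ be obtained from $R$ by infection along each of them with the knot
\[
J_p=m_p\,(T\#-T_{p,1}),
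\]
where $T_{p,1}$ is the $(p,1)$-cable of $T$ and the multiple denotes a connected sum. Since $\sigma_{T_{p,1}}(\omega)=\sigma_T(\omega^p)$, we have
\begin{equation}\label{eq:orthogonal}
s_p(J_p)\geq m_p\qquad\text{and}\qquad s_p(J_{p'})=0\quad\text{for }p'\neq p.
\end{equation}

To specify $m_p$, choose a constant $\kappa$, depending only on $R$, such that the exterior of a connected sum of $a$ copies of $\pm R$ has a triangulation with at most $\kappa a$ tetrahedra. We require the union of the fiber and the boundary to be a full subcomplex, so that the doubles formed below are simplicial. Choose
\begin{equation}\label{eq:mp}
m_p>2^{p+2}\cdot363090\,\kappa.
\end{equation}

Each $K_p$ has the Seifert matrix of $R$. The infection curves lie in the $n$th derived subgroup of the group of $R$, and $J_p$ has Arf invariant zero. So $K_p$ is $n$-solvable by \cite[Proposition~3.1]{COT04}; see \cite{CHL09} for several curves at once. Theorem~\ref{thm:main} will follow once we show that no nontrivial linear combination of the $K_p$ lies in $\cW$.

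\subsection{Lifts of deep commutators}
The next lemma will let us pass from each term of the derived series to the following one.

\begin{lemma}\label{lem:fox}
Let $p\geq4g$, let $\varphi$ be a homomorphism from $F$ onto a $p$-group $G$ of order $m$, and let $S\to\Sigma_R$ be the corresponding cover. Let $j\geq0$. Suppose that $\varphi(F^{(j)})=1$ and, if $j\geq1$, that $\varphi(F^{(j-1)})\neq1$. If $V\subset H_1(S)$ has rank at most $4nm$, then some element of $F^{(j)}$ has a lift whose class is not in $V$.
\end{lemma}

\begin{proof}
The surface $S$ has Euler characteristic $m(1-2g)$ and at most $m$ boundary components, so its genus is at least $m(g-1)+1$. A subspace of rank at most $4nm$ therefore has codimension at least
\[
m(g-1)+1-2nm>2m.
\]
It suffices to show that the lifts of elements of $F^{(j)}$ span a subspace of codimension at most $2m$. This is clear for $j=0$, so let $j\geq1$.

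Let $x_1,\dots,x_{2g}$ be a basis of $F$. Let $\delta\colon F\to\F_p[G]^{2g}$ be the Fox derivation, so that $\delta(uw)=\delta u+u\,\delta w$ and the $\delta x_i$ form the standard basis. We identify $H_1(S)$ with a submodule of $\F_p[G]^{2g}$. For $w\in\ker\varphi$, the lifts of $w$ are then the $G$-translates of $\delta w$.

Choose $v\in F^{(j-1)}$ with $\varphi(v)\neq1$, and set $w_i=[[x_i,v],v]$. Since $F^{(j-1)}$ is normal, $w_i\in F^{(j)}$. For any $w$ we have $\delta[w,v]\equiv(1-wvw^{-1})\,\delta w$ modulo $\F_p[G]\,\delta v$. Hence
\[
\delta w_i\equiv(1-v_i'')(1-v_i')\,\delta x_i\pmod{\F_p[G]\,\delta v},
\]
where $v_i'$ and $v_i''$ are conjugates of $\varphi(v)$. These have order at least $p$, so right multiplication by $1-v_i'$ or $1-v_i''$ on $\F_p[G]$ has kernel of dimension at most $m/p$. The submodule generated by the $\delta w_i$ thus has codimension at most $m+2g\cdot2m/p\leq2m$ in $\F_p[G]^{2g}$, and so also in $H_1(S)$.
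\end{proof}

\subsection{A tower of covers}
Suppose, for a contradiction, that a nontrivial combination $K=\#_{p'}\,a_{p'}K_{p'}$ lies in $\cW$. Choose $p$ to maximize $2^p|a_p|$. After replacing $K$ by $-K$, we may assume that $a_p>0$. The total number $a$ of summands then satisfies
\begin{equation}\label{eq:weights}
a=\sum_{p'}|a_{p'}|\leq2^pa_p.
\end{equation}

The knot $K$ is obtained by infection from a connected sum $K^\circ$ of copies of $\pm R$. The fiber $\Sigma$ of $K^\circ$ is also a Seifert surface for $K$. It is the boundary connected sum of the fibers of the summands, and the monodromy preserves each of these.

Take $W$, $s$, and $Q$ as in Section~\ref{sec:cross}. On each of the $2s$ lines that meet $\partial Q$ in a lift of $\Sigma$, assign height $0$ to that lift. From now on, $E_I$ denotes the union of the parts of these $2s$ lines with heights in $I$. A \emph{block} is a pair consisting of one of these lines and one of the $a_p$ summands $K_p$. There are $2sa_p$ blocks, and each determines a copy of $\Sigma_R$ at every integer height.

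Let $Z\subset\wt W$ be a compact $4$-dimensional neighborhood of $Q$, and write $Z_h=z^hZ$ and $Q_h=z^hQ$. Choose an integer $c$ such that $Z\cap Z_h=\varnothing$ for $|h|\geq c$, and such that $Z$ meets our lines only at heights in $(-c,c)$.

Now let $N$ be large. In what follows, $O(1)$ denotes a quantity bounded independently of $N$; the bound may depend on everything chosen so far. Let $W_0$ be a $(\Z/p^e)^2$-cover of $W$, with $e$ so large that $E_{[0,N]}\cup Z_0\cup Z_1\cup\dots\cup Z_N$ embeds in it. By Lemma~\ref{lem:operations}(1), $H_2(W_0)=0$.

For $0\leq j\leq n-1$, a \emph{stage of level $j$} consists of the following data.
\begin{enumerate}
\item[(i)] A manifold $W_j$, obtained from $W_0$ by deleting $2j$ disjoint translates of $Z$, and an interval $I$ of length at least $N/O(1)$, such that $W_j$ contains $E_I$ and $Z_h$ for all integers $h\in I$.
\item[(ii)] A principal $P$-bundle $\wh W\to W_j$, where $P$ is a $j$-fold iterated wreath product of elementary abelian $p$-groups and $|P|=O(1)$.
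\end{enumerate}
For $j\geq1$ we require in addition:
\begin{enumerate}
\item[(iii)] For all but at most $js/n$ blocks, the subgroup $F^{(j-1)}$ of the fundamental group of the block has nontrivial monodromy in $P$.
\end{enumerate}
There is a stage of level $0$, with $I=[0,N]$ and $P$ trivial. We use hats for preimages in $\wh W$.

We check that condition (iii) does not depend on the height. Each component of $E_I$ is obtained from a product $\Sigma\times I$ by replacing solid tori with knot exteriors. Let $\Pi\subset P$ be the monodromy group of such a component, and let $\Pi_0$ be the normal closure in $\Pi$ of the images of the groups of these knot exteriors. Killing the commutator subgroups of those groups recovers $\pi_1(\Sigma\times I)$, in which the infection curves lie in the $(n-1)$st derived subgroup. Since $\Pi^{(n-1)}=1$, we obtain $\Pi_0=[\Pi_0,\Pi_0]$. As $P$ is solvable, $\Pi_0=1$.

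So the cover of $E_I$ is pulled back from the product, and the knot exteriors lift homeomorphically. Consequently there is a homology equivalence $\wh E_I\to\wh\Sigma\times I$, where $\wh\Sigma$ covers the $2s$ copies of $\Sigma$. We use it to identify the preimage $\wh\Sigma_h$ of the Seifert surfaces at each height $h$ with $\wh\Sigma$. In particular,
\begin{equation}\label{eq:product}
H_1(\wh\Sigma_h)\cong H_1(\wh E_I)=H_1(\wh\Sigma)\qquad\text{and}\qquad H_2(\wh E_I)=0.
\end{equation}

\begin{proposition}\label{prop:step}
Given a stage of level $j\leq n-1$, there are heights $i<i'$ in $I$ with $i'-i\geq N/O(1)$, and a $P$-invariant subspace $U\subset H_1(\wh\Sigma)$, with the following properties. Write $\wh W'=\wh W\sm(\wh Z_i\cup\wh Z_{i'})$ and $I'=[i+c,i'-c]$.
\begin{enumerate}
\item For $k\in U$ there are $2$-cycles $\theta_k$ in $\partial\wh W'$, depending linearly on $k$, that are null-homologous in $\wh W'$ and supported in $\wh E_{[i,i']}\cup\Fr\wh Z_i\cup\Fr\wh Z_{i'}$.
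\item On $\wh E_{I'}$, the character dual to $\theta_k$ is $\gamma\mapsto\gamma\cdot k$, up to sign.
\item For all but at most $(j+1)s/n$ blocks, some element of $F^{(j)}$ has a lift $\gamma$ with $\gamma\cdot k\neq0$ for some $k\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:operations}, $\dim H_2(\wh W)=O(1)$. So by \eqref{eq:product}, the vector space $H_2(\wh W,\wh E_I)$ has dimension $O(1)$, and it has only $O(1)$ subspaces. For each integer $h\in I$, consider the subspace
\[
\Lambda_h=\operatorname{im}\bigl(H_2(\wh Q_h,\wh\Sigma_h)\to H_2(\wh W,\wh E_I)\bigr).
\]
Apply the pigeonhole principle to $O(1)$ evenly spaced heights. We obtain $i<i'$ with $\Lambda_i=\Lambda_{i'}$ and $i'-i\geq N/O(1)$. For $N$ large, $i'-i>2c$. Let
\[
U=\partial\Lambda_i=\ker\bigl(H_1(\wh\Sigma_i)\to H_1(\wh Q_i)\bigr).
\]
This subspace is $P$-invariant.

Let $k\in U$. Choose a relative cycle $u$ in $(\wh Q_i,\wh\Sigma_i)$ whose boundary represents $k$, and a relative cycle $u'$ in $(\wh Q_{i'},\wh\Sigma_{i'})$ with the same class in $H_2(\wh W,\wh E_I)$. By \eqref{eq:product}, there is a chain $\tau_k$ in $\wh E_{[i,i']}$ with $\partial\tau_k=\partial u'-\partial u$. The cycle $u+\tau_k-u'$ is zero in $H_2(\wh W,\wh E_I)$. Since $H_2(\wh E_I)=0$, it is zero in $H_2(\wh W)$. Thus $\tau_k$ is zero in $H_2(\wh W,\wh Z_i\cup\wh Z_{i'})$, and Lemma~\ref{lem:operations}(3) completes it to a cycle $\theta_k$ that is null-homologous in $\wh W'$. We do this for a basis of $U$ and extend linearly. This proves (1). Since $\tau_k$ meets each intermediate surface $\wh\Sigma_h$ in a cycle representing $\pm k$, we also have (2).

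For (3), apply Lemma~\ref{lem:half} to $\wh Q_i$ and the preimages of the blocks. For all but at most $s/n$ blocks, the preimage $\wh S$ of the block has the property that $U^\perp(\wh S)$ has rank at most $4n|P|$. Consider such a block, which for $j\geq1$ also satisfies the condition in (iii). Let $m$ be the order of its monodromy group. The surface $\wh S$ has $|P|/m$ components, which $P$ permutes transitively, and $U$ is $P$-invariant. So for each component $S$, the subspace $U^\perp(S)$ has rank at most $4nm$. Since $P^{(j)}=1$, Lemma~\ref{lem:fox} gives an element of $F^{(j)}$ with a lift outside $U^\perp(S)$.
\end{proof}

\begin{corollary}\label{cor:tower}
For all large $N$ there is a stage of level $n-1$.
\end{corollary}

\begin{proof}
Given a stage of level $j<n-1$, apply Proposition~\ref{prop:step} and let $W_{j+1}=W_j\sm(Z_i\cup Z_{i'})$, with the interval $I'$. Let $r=\dim U$, which is $O(1)$. By Proposition~\ref{prop:estimate}, the characters dual to the $\theta_k$, for $k$ in a basis of $U$, extend over $\wh W'$. Together they define an $\F_p^r$-cover of $\wh W'$. As a cover of $W_{j+1}$, it has monodromy in the wreath product $\F_p^r\wr P$, and we take the associated principal bundle. A loop with trivial monodromy in $P$ has nontrivial monodromy in the wreath product as soon as one of the characters is nonzero on one of its lifts. So parts (2) and (3) of Proposition~\ref{prop:step} give condition (iii) at level $j+1$.
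\end{proof}

\subsection{The signature count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue with the assumption that $K\in\cW$. Take a stage of level $n-1$ and apply Proposition~\ref{prop:step} once more. Let $\ell$ be the length of $I'$, so that $\ell\to\infty$ as $N\to\infty$.

The cycles $\theta_k$ lie in a compact submanifold $A\subset\partial\wh W'$ made of $\wh E_{I'}$ and two end pieces. The end pieces are covers of degree $|P|=O(1)$ of fixed compact manifolds. Hence they can be triangulated with $O(1)$ tetrahedra, and $b_1(\partial A)=O(1)$. Let $A^\circ$ be obtained from $A$ by replacing each lifted knot exterior in $\wh E_{I'}$ with the original solid torus. Then $A\cup-A^\circ$ is a closure of $A$. Since $\dim H_2(\wh W')=O(1)$, Proposition~\ref{prop:estimate} gives
\begin{equation}\label{eq:bounded}
\sigma(A\cup-A^\circ,\chi_{\theta_k})=O(1)\qquad\text{for all }k\in U.
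\end{equation}

We now compute the average of the left side over $k\in U$. By (S1), it is the sum of the corresponding average for $A^\circ\cup-A^\circ$ and one term for each lift of an infection curve in $\wh E_{I'}$.

The manifold $A^\circ\cup-A^\circ$ has a triangulation with at most $2\cdot\kappa a\cdot2s|P|\ell+O(1)$ tetrahedra. By (S2), its average has absolute value at most
\begin{equation}\label{eq:base}
4\cdot363090\,\kappa\,a\,s|P|\ell+O(1).
\end{equation}

Next consider a lift $\gamma$ of an infection curve with infecting knot $J$. If the linear function $k\mapsto\gamma\cdot k$ is zero on $U$, then $\gamma$ contributes $0$ to the average. Otherwise this function takes each value in $\F_p$ equally often, and $\gamma$ contributes $s_p(J)$. By \eqref{eq:orthogonal}, only the summands $K_p$ contribute, and each of their nonzero contributions is at least $m_p$.

It remains to count these. By Proposition~\ref{prop:step}(3), for at least $2sa_p-s\geq sa_p$ blocks, some element of $F^{(n-1)}$ has a lift that pairs nontrivially with $U$. Fix such a block. The group $F_{(n-1)}$ has trivial monodromy in $P$, and so every lift of an element of $F_{(n)}$ is zero in mod $p$ homology. Thus whether an element of $F^{(n-1)}$ has such a lift depends only on its class in $F/F_{(n)}$. Between any two consecutive heights, the infection curves of the block represent all of these classes, because $F^{(n-1)}$ and $F_{(n)}$ are invariant under the monodromy of $R$. So in each of the $\ell$ unit segments of $I'$, some infection curve of the block has a lift that pairs nontrivially with $U$. Since $U$ is $P$-invariant, all $|P|$ lifts of that curve do. The total contribution of the infection curves is therefore at least $m_p\,a_p\,s|P|\ell$.

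Comparing this with \eqref{eq:bounded} and \eqref{eq:base}, dividing by $s|P|\ell$, and letting $N\to\infty$, we obtain
\[
m_pa_p\leq4\cdot363090\,\kappa\,a.
\]
By \eqref{eq:weights}, this gives $m_p\leq2^{p+2}\cdot363090\,\kappa$, contradicting \eqref{eq:mp}. Hence the knots $K_p$, for primes $p\geq4g$, are linearly independent in $\cC/\cW$.
\end{proof}

\section{Further questions}\label{sec:questions}

We know of no knot in $\cW$ that is not topologically slice.

\begin{problem}
Is $\cW$ trivial? Is it at least contained in every $\cF_n$?
\end{problem}

Every cover in Section~\ref{sec:main} is a $p$-group cover of a piece of the infinite cyclic cover. Such covers do not detect the Alexander module of an infecting knot, and so they miss the innermost knot in the higher iterated doubles of \cite{CHL09}. Also, Lemma~\ref{lem:cross} uses the fact that the meridian of $K$ links both components, which fails for Bing doubles.

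\begin{problem}
Do the signature obstructions of \cite{CHL09} apply to continuously embedded disks? If the Bing double of $K$ bounds disjoint continuously embedded disks, must $K$ be algebraically slice?
\end{problem}

Finally, the restrictions in Theorem~\ref{thm:CG} are ones that piecewise linear disks also satisfy.

\begin{problem}
If a submodule of $\cA(K)$ is the kernel of $\cA(K)\to\cA(D)$ for a continuously embedded disk $D$, is it also the kernel for a disk that is locally flat away from one cone point?
\end{problem}

\end{document}
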